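\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\title{Boundary blow-up solutions without a sign condition:\\ existence, mean curvature and free boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Keller--Osserman theorem for $\Delta u=f(u)$ to nonlinearities of arbitrary sign. Existence of a boundary blow-up solution then depends on the domain. We give an explicit number $\kappa(f)\in[0,+\infty]$ such that a solution exists if the mean curvature of the boundary stays below $\kappa$, and none exists if it exceeds $\kappa$ somewhere. In the second case, for all but countably many values of $\kappa>0$, the usual approximating solutions stay finite exactly on a subdomain, possibly empty, whose free boundary has constant mean curvature $\kappa$. We also characterize the nonlinearities for which all entire subsolutions are bounded above, and we compute the blow-up rate.
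\end{abstract}

\section{Introduction}
Let $\Omega$ be a bounded Lipschitz domain of $\R^N$, $N\ge2$, and let $f:\R\to\R$ be locally Lipschitz. This paper concerns the solvability of
\begin{equation}\label{main}
\left\{
\begin{aligned}
\Delta u&=f(u)&&\text{in $\Omega$,}\\
u&=+\infty&&\text{on $\partial\Omega$.}
\end{aligned}\right.
\end{equation}
Solutions belong to $C^2(\Omega)$, tend to $+\infty$ at every boundary point, and are called large solutions. Set
$$
F(t)=\int_0^tf(s)\,ds,\qquad G(t)=\int_0^t\sqrt{2F_+(s)}\,ds .
$$
The classical existence criterion is the Keller--Osserman condition
\begin{equation}\label{KO}
F>0\text{ near }+\infty\qquad\text{and}\qquad\int^{+\infty}\frac{dt}{\sqrt{F(t)}}<+\infty .
\end{equation}
It is due to J.B. Keller \cite{keller} and R. Osserman \cite{osserman} when $f$ is nondecreasing. S. Dumont, L. Dupaigne, O. Goubet and V. R\u adulescu \cite{ddgr} removed monotonicity, keeping $f\ge0$. The shape of $\Omega$ plays no role in this criterion. Later work on asymptotics, uniqueness and symmetry, such as \cite{cd,ceg,kim}, still assumes $f\ge0$ near $+\infty$, and we know of no existence criterion in dimension $N\ge2$ without that assumption.

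We remove it here, and find that existence is decided by comparing a number attached to $f$ with a number attached to $\Omega$. The first one is
\begin{equation}\label{kappa}
\kappa=\kappa(f)=\liminf_{t\to+\infty}\frac{F(t)}{G(t)}\quad\text{if \eqref{KO} holds,}\qquad \kappa=0\quad\text{otherwise.}
\end{equation}
The second one is the maximal mean curvature of $\partial\Omega$. By mean curvature we mean the sum of the principal curvatures, which is $(N-1)/R$ for a ball of radius $R$. For any nonempty compact set $K$, let
\begin{equation}\label{HK}
H(K)=\sup\ \dv\Big(\frac{\nabla\varphi}{|\nabla\varphi|}\Big)(x)\ \in(0,+\infty],
\end{equation}
the supremum being taken over all $x\in K$ and all $\varphi$, smooth near $x$, such that $\nabla\varphi(x)\ne0$ and $\varphi|_K$ has a local maximum at $x$. If $\Omega$ is of class $C^2$, then $H(\overline\Omega)$ is the maximum of the mean curvature $H_{\partial\Omega}$.

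\begin{thm}\label{existence}
Let $f$ be any locally Lipschitz function.
\begin{enumerate}
\item[(i)] If \eqref{main} has a solution, then $H(\overline\Omega)\le\kappa$. In particular, \eqref{KO} holds.
\item[(ii)] Assume that
\begin{equation}\label{a}
f(a)\le0\quad\text{for some $a\in\R$.}
\end{equation}
If $H(\overline\Omega)<\kappa$, or if $\kappa=+\infty$, then \eqref{main} has a solution.
\end{enumerate}
\end{thm}

\begin{rem}
Assumption \eqref{a} only supplies a subsolution. It holds unless $f>0$ everywhere, which is a classical case. If $f\ge0$ near $+\infty$, then \eqref{KO} implies $G=o(F)$, as O. Costin and L. Dupaigne showed in \cite[Section 3]{cd}. So $\kappa\in\{0,+\infty\}$ for such $f$, which explains why no curvature appears in the earlier criterion.
\end{rem}

Every intermediate value occurs. For $\mu>0$, we shall see that
\begin{equation}\label{example}
f(t)=e^{2t}\sin t\,(\sin t+\cos t)+\mu e^t\qquad\text{has}\qquad\kappa=2\mu\tanh\frac\pi2 .
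\end{equation}
This equation has large solutions in large balls, but none in small balls and none in any cube. More generally:

\begin{cor}
Assume \eqref{a}. The following are equivalent: \eqref{main} is solvable in every bounded Lipschitz domain; it is solvable in some cube; it is solvable in arbitrarily small balls; \eqref{KO} holds and $G=o(F)$ at $+\infty$.
\end{cor}
\begin{proof}
We have $H=+\infty$ for a cube and $H=(N-1)/R$ for a ball of radius $R$. By Theorem \ref{existence}, each statement amounts to $\kappa=+\infty$.
\end{proof}

For analytic domains, we can also settle the case of equality.

\begin{thm}\label{analytic}
Assume \eqref{a}. Suppose that $\partial\Omega$ is real-analytic and that its outer component is not a sphere. Then \eqref{main} has a solution if and only if $H_{\partial\Omega}\le\kappa$ on $\partial\Omega$.
\end{thm}

Spheres must be excluded: in the ball of radius $(N-1)/\kappa$, both existence and nonexistence occur (Proposition \ref{critical}).

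Next, we describe what happens when the boundary is too curved. Assume \eqref{a} and $\kappa>0$. For $n\ge a$, the problem
\begin{equation}\label{dirichlet}
\Delta u_n=f(u_n)\quad\text{in $\Omega$,}\qquad u_n=n\quad\text{on $\partial\Omega$}
\end{equation}
has a least solution $u_n\ge a$, which is nondecreasing in $n$ (see Section \ref{sec existence}). In the classical setting, its limit is a large solution in $\Omega$. In general, blow-up penetrates the domain. For $c\in(0,+\infty]$, define
\begin{equation}\label{Oc}
\Omega_c=\bigcup\,\{K\subset\Omega\ :\ K\text{ compact},\ H(K)<c\}.
\end{equation}
These sets are open, possibly empty, and nondecreasing in $c$. So the set $\mathcal S\subset(0,+\infty)$ of discontinuities of $c\mapsto|\Omega_c|$ is at most countable. Neither $\Omega_c$ nor $\mathcal S$ depends on $f$.

\begin{thm}\label{free}
Assume \eqref{a} and $0<\kappa<+\infty$.
\begin{enumerate}
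\item[(i)] If $\kappa\notin\mathcal S$, then $u_n\to+\infty$ uniformly in $\overline\Omega\setminus\Omega_\kappa$, while $u_n$ converges in $C^2_{\rm loc}(\Omega_\kappa)$ to a large solution in $\Omega_\kappa$.
\item[(ii)] If $N\le7$, the free boundary $\Omega\cap\partial\Omega_\kappa$ is an embedded real-analytic hypersurface of constant mean curvature $\kappa$. If $N\ge8$, the same holds outside a relatively closed $\mathcal H^{N-1}$-null set.
\end{enumerate}
\end{thm}

For instance, in a square of side greater than $2/\kappa$, the limit is finite exactly on the square with its corners rounded off by arcs of radius $1/\kappa$. Constant mean curvature interfaces are familiar in singular perturbation problems. Here the equation is fixed and contains no small parameter.

Keller and Osserman also studied entire subsolutions. The same number governs that question.

\begin{thm}\label{entire}
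All continuous distributional solutions of $\Delta u\ge f(u)$ in $\R^N$ are bounded above if and only if $\kappa>0$.
\end{thm}

Our last result gives the blow-up rate.

\begin{thm}\label{rate}
Let $\Omega$ be of class $C^2$ and let $u$ solve \eqref{main}. Let $x_0\in\partial\Omega$ have outer normal $\nu$ and mean curvature $h<\kappa$. Then
$$
\lim_{\delta\to0^+}\frac1\delta\int_{u(x_0-\delta\nu)}^{+\infty}\frac{dt}{\sqrt{2(F(t)-hG(t))}}=1 .
$$
\end{thm}

\begin{rem}
When $\kappa=+\infty$, the term $hG$ can be dropped and we recover the rate obtained in \cite{ddgr} for $f\ge0$. Curvature then appears only in lower order corrections, see \cite{dpl,cd}. When $\kappa<+\infty$, $G$ is comparable to $F$ along a sequence of levels.
\end{rem}

Here is the idea behind these results. If $|\nabla\rho|=1$, then $\Delta V(\rho)=V''+V'\Delta\rho$, and $\Delta\rho$ is the mean curvature of the level sets of $\rho$. Curvature thus acts as a friction coefficient $c$ in the equation $V''+cV'=f(V)$. A trajectory which blows up has gained the energy $F(t)$ on reaching the level $t$, and has dissipated about $cG(t)$. The threshold is therefore $c=\kappa$.

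The size of the dissipation was computed in \cite{cd} for $f\ge0$, and that computation is our starting point. Composing a profile with a distance function is a standard device in phase field theory \cite{bss}. Definition \eqref{HK} is the viscosity curvature bound studied by B. White \cite{white}. The sets $\Omega_c$ are analogues of the mean-convex hull of E. Spadaro \cite{spadaro}; see also J. Metzger \cite{metzger} for related obstacle problems. The form of Theorem \ref{analytic} recalls J. Serrin's solvability condition for the prescribed mean curvature equation \cite{serrin}. We do not address uniqueness or symmetry here.

\medskip
\noindent{\bf Outline of the paper}
\begin{enumerate}
\item Section \ref{sec ode} shows that $\kappa$ is the critical friction and constructs profiles on both sides of it.
\item Section \ref{sec sets} collects the properties of $H(K)$ that we need.
\item Theorems \ref{existence} and \ref{analytic} are proved in Section \ref{sec existence}, and Theorem \ref{free} in Section \ref{sec free}.
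\item Section \ref{sec rate} contains the proofs of Theorems \ref{entire} and \ref{rate}.
\item Section \ref{sec examples} treats \eqref{example}, convex planar domains and the critical ball.
\end{enumerate}

\noindent{\bf Notation}

\noindent We write $K^s=\{x:\dist(x,K)\le s\}$, and $C$ stands for a constant that may change between lines. Sub- and supersolutions are continuous and satisfy their inequality in the sense of distributions.

Since $f$ is locally Lipschitz, the strong maximum principle applies: a subsolution that touches a supersolution from below in a connected open set coincides with it. This gives the classical \emph{sweeping principle}. Consider a continuous one-parameter family of subsolutions on bounded open sets, all strictly below a given supersolution at the boundary of these sets. If one of them is strictly below it everywhere, or has empty domain, then all of them are strictly below it. The roles of sub- and supersolutions can be exchanged.

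\section{One-dimensional profiles}\label{sec ode}
We consider the equation
\begin{equation}\label{ode}
V''+\gamma(s)V'=f(V),
\end{equation}
with $\gamma$ continuous and bounded. A \emph{blow-up profile} is a solution on $[0,\tau)$, $\tau<+\infty$, such that $V'>0$ on $(0,\tau)$ and $V(\tau^-)=+\infty$.

Observe that $V'$ stays bounded on bounded intervals as long as $V$ does. Also, given $m<M$ and $\eps>0$,
\begin{equation}\label{fast}
\begin{gathered}
\text{if $V(0)=m$ and $V'(0)$ is large enough, then $V$ increases to $M$}\\
\text{in time less than $\eps$, and arrives there with $V'>0$.}
\end{gathered}
\end{equation}
Indeed, $V'\ge V'(0)-\|\gamma\|_\infty(M-m)-\eps\max_{[m,M]}|f|$ as long as $s\le\eps$, $V\le M$ and $V'>0$.

\begin{lem}\label{energy}
Let $V$ be a blow-up profile and let $\gamma(s)\to c$ as $s\to\tau^-$. Assume that $c>0$ or that \eqref{KO} holds. Then \eqref{KO} holds and
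\begin{equation}\label{speed}
\tfrac12V'^2=F(V)-(c+o(1))\,G(V)\qquad\text{as $s\to\tau^-$.}
\end{equation}
In particular, $c\le\kappa$.
\end{lem}
\begin{proof}
Write $V'=p(V)$ and let $P$ be a primitive of $p$. Since $\tau<+\infty$, $1/p$ is integrable at $+\infty$. By the Cauchy--Schwarz inequality, $P\to+\infty$. Multiplying \eqref{ode} by $V'$ and integrating,
$$
F=\tfrac12p^2+(c+o(1))P .
$$
If $c>0$, then $F\ge p^2/2$ near $+\infty$, which gives \eqref{KO}. In either case, for large $t$,
$$
|\sqrt{2F}-p|=\frac{|2F-p^2|}{\sqrt{2F}+p}\le C\frac Pp .
$$
As $P$ is increasing, $|G(t)-P(t)|\le C_T+CP(t)\int_T^{+\infty}ds/p$ for $t>T$ and $T$ large. Hence $G\sim P$, and \eqref{speed} follows.
\end{proof}

Below the critical friction, blow-up can be made as fast as we wish, even when starting at rest.

\begin{lem}\label{below}
Let $\kappa>0$ and let $\gamma\equiv c<\kappa$, with $c$ of any sign. Let $m\in\R$ and $\eps>0$.
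\begin{enumerate}
\item[(i)] There is a blow-up profile with $\tau<\eps$, $V'(0)=0$ and $V(0)=b$, where $b>m$ and $f(b)>0$.
\item[(ii)] There is a blow-up profile with $\tau<\eps$ and $V(0)=m$.
\end{enumerate}
\end{lem}
We always extend the profile in (i) by $V=b$ on $(-\infty,0]$. It then belongs to $W^{2,\infty}_{\rm loc}(-\infty,\tau)$ and satisfies $V''+cV'\le f(V)$ a.e.
\begin{proof}
Fix $c'$ with $\max(c,0)<c'<\kappa$ and set $W=F-c'G$. By \eqref{KO} and the Cauchy--Schwarz inequality, $G\to+\infty$. Hence $W\ge\theta F$ near $+\infty$ for some $\theta>0$, and $W\to+\infty$. For large $\ell$, let $b=b(\ell)$ be the largest solution of $W(b)=\ell$. Then $b(\ell)$ increases to $+\infty$, $W>\ell$ on $(b,+\infty)$, and $W'(b)\ge0$. The last inequality gives $f(b)>0$.

Let $V$ start at rest from $b$. Then $V'>0$ for small $s>0$. As long as this persists, $V'=p(V)$ with
$$
\tfrac12p(t)^2=F(t)-F(b)-c\int_b^tp\,ds\ \ge\ W(t)-\ell\ >0 .
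$$
Here we used $p\le\sqrt{2F}$ if $c\ge0$; if $c<0$, the inequality is immediate. So $V'$ never vanishes again, and $V$ reaches $+\infty$ in time at most
$$
T(\ell)=\int_{b(\ell)}^{+\infty}\frac{dt}{\sqrt{2(W(t)-\ell)}} .
$$
We now average over the starting level, in the spirit of the sharpened Keller--Osserman condition of \cite{ddgr}. For $w\ge L>0$,
$$
\int_L^{\min(2L,w)}\frac{d\ell}{\sqrt{2(w-\ell)}}\le\frac{3L}{\sqrt w},
$$
because the left-hand side is at most $\sqrt{2L}$, and at most $L/\sqrt w$ when $w\ge4L$. By Tonelli's theorem,
$$
\frac1L\int_L^{2L}T(\ell)\,d\ell\le3\int_{b(L)}^{+\infty}\frac{dt}{\sqrt{\theta F(t)}}\longrightarrow0\qquad\text{as $L\to+\infty$.}
$$
This proves (i).

For (ii), take $b$ from (i), with $\eps/2$ in place of $\eps$. By \eqref{fast}, some solution starting from $m$ reaches $b$ with positive speed in time less than $\eps/2$. From then on its orbit lies above the orbit issued from $(b,0)$, since orbits cannot cross. So it blows up within a further time $\eps/2$.
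\end{proof}

Above the critical friction, there are arbitrarily steep profiles which stay finite.

\begin{lem}\label{above}
Assume $\gamma(s)>\kappa$ for all $s\ge0$. Given $m<M$ and $\eps>0$, there is a nondecreasing $V\in W^{2,\infty}_{\rm loc}([0,+\infty))$ such that
$$
V''+\gamma V'\ge f(V)\ \text{ a.e.},\qquad V(0)=m,\qquad V(\eps)\ge M .
$$
Moreover, $V'(0)$ can be taken arbitrarily large.
\end{lem}
\begin{proof}
Take the solution in \eqref{fast} and let $[0,\tau)$ be the maximal interval on which it exists with $V'>0$. If $\tau=+\infty$, we are done. By Lemma \ref{energy}, \eqref{ode} has no blow-up profile. So if $\tau<+\infty$, then $V$ is bounded, $V'(\tau)=0$ and $f(V(\tau))=V''(\tau)\le0$. It remains to extend $V$ by the constant $V(\tau)$.
\end{proof}

\section{Sets with mean curvature bounded above}\label{sec sets}
\begin{lem}\label{sets}
Let $K,K'$ be nonempty compact sets.
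\begin{enumerate}
\item[(i)] $H(K\cup K')\le\max(H(K),H(K'))$, and $H(K^s)\le H(K)$ for $s>0$.
\item[(ii)] If $H(K)<+\infty$, then $d=\dist(\cdot,K)$ satisfies $\Delta d\le H(K)$ in $\mathcal D'(\R^N\setminus K)$.
\item[(iii)] If $H(K)>c$, there are $x_0\in K$, a ball $B=B_r(x_0)$ and $\rho\in C^\infty(\overline B)$ such that
\begin{equation}\label{rho}
|\nabla\rho|=1,\qquad\Delta\rho>c,\qquad\rho(x_0)=0,\qquad\rho<0\ \text{ on }K\cap\overline B\setminus\{x_0\}.
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
(i) The first inequality is clear. Suppose $\varphi|_{K^s}$ has a local maximum at $x$, and let $y\in K$ be nearest to $x$. Then the restriction of $\varphi(\cdot+x-y)$ to $K$ has a local maximum at $y$. This gives the second inequality.

(ii) Let a smooth $\varphi$ touch $d$ from below at $x\notin K$. Let $y\in K$ be nearest to $x$ and $e=(x-y)/|x-y|$. Since $\varphi$ touches $|\cdot-y|$ from below at $x$, we have $\nabla\varphi(x)=e$ and $\varphi_{ee}(x)\le0$. Testing $K$ with $\varphi(\cdot+x-y)$ gives $\Delta\varphi(x)-\varphi_{ee}(x)\le H(K)$. So $d-H(K)|x|^2/2N$ is superharmonic outside $K$ in the viscosity sense, hence in the usual sense.

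(iii) Take $\varphi$ and $x_0$ as in \eqref{HK}, with curvature greater than $c$ and $\varphi(x_0)=0$. Subtracting a small multiple of $|x-x_0|^2$ makes the maximum strict and keeps the curvature above $c$. Let $\rho$ be the signed distance to the zero set of the new function and take $r$ small.
\end{proof}

By (i), $\Omega_c$ is open, and each of its compact subsets lies in a single compact $K\subset\Omega$ with $H(K)<c$. The next lemma lets $K$ touch $\partial\Omega$. It uses the Lipschitz character of the domain.

\begin{lem}\label{shift}
If $K\subset\overline\Omega$ is compact and $H(K)<c$, then $K\cap\Omega\subset\Omega_c$.
\end{lem}
\begin{proof}
Fix $x_0\in K\cap\Omega$. We thicken $K$ and push it into $\Omega$ without moving $x_0$.

\smallskip\noindent{\bf Step 1: the deformation.}
There are finitely many open sets $O_i\not\ni x_0$ covering $\partial\Omega$, unit vectors $e_i$ and $\eta>0$ such that $y+t(e_i+\eta z)\notin\Omega$ whenever $y\in O_i\setminus\Omega$, $|z|<1$ and $0\le t\le\eta$. Take nonnegative $\chi_i\in C_c^\infty(O_i)$ with sum $1$ near $\partial\Omega$. For small $\eps>0$, the map
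$$
\Phi(y)=y+\eps\sum_i\chi_i(y)e_i
$$
is a diffeomorphism of $\R^N$, and
$$
\dist(\Phi(y),\overline\Omega)\ge\eta\eps\qquad\text{for all $y\notin\Omega$.}
$$
Indeed, for $y$ near $\partial\Omega$ and $|z|<1$, one goes from $y$ to $\Phi(y)+\eta\eps z$ by the successive steps $\eps\chi_i(y)(e_i+\eta z)$, none of which enters $\Omega$. Away from $\partial\Omega$ the claim is obvious.

Put $\sigma=\eta\eps/4$ and $K'=\Phi^{-1}(K^{2\sigma})$. Then $x_0\in K'\subset\Omega$. It suffices to prove that $H(K')\le H(K)+C\eps$, with $C$ independent of $\eps$.

\smallskip\noindent{\bf Step 2: the curvature.}
Let $\varphi|_{K'}$ have a local maximum at $y$, with $\nabla\varphi(y)\ne0$. Let $S$ be the level surface of $\varphi\circ\Phi^{-1}$ through $x=\Phi(y)$. It touches $K^{2\sigma}$ from outside at $x$. Denote by $\nu$ its outer normal and by $k_1,\dots,k_{N-1}$ its principal curvatures at $x$. Since $\|\Phi-{\rm id}\|_{C^2}\le C\eps$, the chain rule yields
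\begin{equation}\label{loss}
\dv\Big(\frac{\nabla\varphi}{|\nabla\varphi|}\Big)(y)\le\sum_ik_i+C_1\eps\Big(1+\sum_i|k_i|\Big).
\end{equation}
The $k_i$ need not be bounded, but the thickening compensates for this.

Let $z\in K$ be nearest to $x$. Since $\overline B_{2\sigma}(z)\subset K^{2\sigma}$, we have $x=z+2\sigma\nu(x)$ and $k_i\le1/(2\sigma)$. So $(x',t)\mapsto x'-t\nu(x')$, $x'\in S$, defines coordinates near the point $x-\sigma\nu(x)\in K^\sigma$. Points $x'\in S$ near $x$ satisfy $\dist(x',K)\ge2\sigma$, whence $t\ge\sigma$ on $K^\sigma$ in these coordinates. Testing $K^\sigma$ with the function $-t$ gives
\begin{equation}\label{gain}
H(K)\ge H(K^\sigma)\ge\sum_i\frac{k_i}{1-\sigma k_i}\ge\sum_ik_i+\sum_i\frac{\sigma k_i^2}{1+\sigma|k_i|}.
\end{equation}
If $|k_i|\ge8C_1/\eta$ and $2C_1\eps\le1$, then $\sigma k_i^2/(1+\sigma|k_i|)\ge C_1\eps|k_i|$. For the other indices, $C_1\eps|k_i|\le C\eps$. So \eqref{gain} bounds the right-hand side of \eqref{loss} by $H(K)+C\eps$.
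\end{proof}

\section{Existence and nonexistence}\label{sec existence}
We first show that the set where solutions stay finite cannot be too curved.

\begin{pro}\label{lower}
Let $w_n:\R^N\to(-\infty,+\infty]$ be a nondecreasing sequence of continuous functions. Assume that $w_n\in C^2(\Omega)$, $\Delta w_n=f(w_n)$ in $\Omega$, and $w_n\ge n$ outside $\Omega$. Let $K$ be the closure of $\{\sup_nw_n<+\infty\}$. If $K\neq\emptyset$, then $H(K)\le\kappa$.
\end{pro}
\begin{proof}
Suppose that $H(K)>c>\kappa$ and take $x_0$, $B=B_r(x_0)$ and $\rho$ as in \eqref{rho}. Choose $\eps>0$ such that $\rho<-2\eps$ on $K\cap\partial B$. The compact set
$$
Z=\{x\in\overline B:\rho\ge\eps\}\cup\{x\in\partial B:\rho\ge-2\eps\}
$$
does not meet $K$. By Dini's theorem, $w_n\to+\infty$ uniformly on $Z$.

Fix $m<\inf w_1$ and any $M>m$. Let $V$ be given by Lemma \ref{above} with $\gamma\equiv c$. Take $n$ so large that $w_n>V(r+2\eps)$ on $Z$ and outside $\Omega$. For $-\eps\le s\le2\eps$, set
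$$
v_s=V(\rho+s)\quad\text{on}\quad A_s=\overline B\cap\{\rho\ge-s\},\qquad U_s=\Omega\cap B\cap\{\rho>-s\}.
$$
In $U_s$ we have $\Delta v_s=V''+V'\Delta\rho\ge f(v_s)$. On $A_s\setminus U_s$ we have $v_s<w_n$: at such a point, either $v_s=m$, or the point lies in $Z$, or it lies outside $\Omega$. Finally $A_{-\eps}\subset Z$, so $v_{-\eps}<w_n$ on all of $A_{-\eps}$.

By the sweeping principle, $v_{2\eps}<w_n$. Hence $\sup_nw_n\ge V(\eps)\ge M$ on $B\cap\{\rho>-\eps\}$. This neighbourhood of $x_0$ does not depend on $M$, which contradicts $x_0\in K$.
\end{proof}

Assume now \eqref{a} and $\kappa>0$. By Lemma \ref{below}, there are arbitrarily large constants $\beta$ with $f(\beta)>0$. Monotone iteration starting from the subsolution $a$ therefore produces a solution $u_n\in C^2(\Omega)\cap C(\overline\Omega)$ of \eqref{dirichlet}. It lies below every supersolution $\psi\in C(\overline\Omega)$ such that $\psi\ge a$ in $\Omega$ and $\psi\ge n$ on $\partial\Omega$. In particular, $u_n$ is the least solution above $a$, and $u_n\le u_{n+1}$. We extend $u_n$ by $n$ outside $\Omega$ and write $u_\infty=\sup_nu_n$.

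\begin{pro}\label{upper}
The sequence $(u_n)$ converges in $C^2_{\rm loc}(\Omega_\kappa)$.
\end{pro}
\begin{proof}
By monotonicity and interior elliptic estimates, it is enough to bound $u_n$ on each compact $K\subset\Omega$ with $c:=H(K)<\kappa$. Choose $\eps>0$ with $K^{2\eps}\subset\Omega$, and take $V$ from Lemma \ref{below}(i), with $m=a$. Let $d=\dist(\cdot,K)$ and
$$
\psi=V(d-\eps)\quad\text{where $d<\eps+\tau$,}\qquad\psi=+\infty\quad\text{elsewhere.}
$$
Outside $K$, $|\nabla d|=1$ a.e. and $\Delta d\le c$, by Lemma \ref{sets}(ii). Near $K$, $\psi=b$. So, where $\psi$ is finite,
$$
\Delta\psi\le V''(d-\eps)+cV'(d-\eps)\le f(\psi).
$$
If $\beta\ge n$ and $f(\beta)>0$, then $\min(\psi,\beta)$ is a supersolution in $\Omega$, lies above $a$, and equals $\beta$ on $\partial\Omega$. Thus $u_n\le\psi=b$ on $K$.
\end{proof}

Note the following consequence, which holds because $u_\infty\ge u_n$ for all $n$:
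\begin{equation}\label{full}
\text{if $\Omega_\kappa=\Omega$, then $u_\infty$ solves \eqref{main}.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{existence}]
For (i), extend the solution $u$ by $+\infty$ and apply Proposition \ref{lower} with $w_n=u$, so that $K=\overline\Omega$. For (ii), we use \eqref{full}. If $H(\overline\Omega)<\kappa$, then $\Omega_\kappa=\Omega$ by Lemma \ref{shift}. If $\kappa=+\infty$, every closed ball in $\Omega$ is allowed in \eqref{Oc}, so again $\Omega_\kappa=\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Only the case $\max H_{\partial\Omega}=\kappa$ remains. Let $Z=\{H_{\partial\Omega}=\kappa\}$. If $Z$ had positive area, analyticity would give a component of $\partial\Omega$ with constant mean curvature $\kappa$. By Alexandrov's theorem \cite{alexandrov}, it would be a sphere, and it would enclose $\Omega$ since $\kappa>0$. So $Z$ has zero area.

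Let $\mathrm{II}$ be the second fundamental form of $\partial\Omega$ and $\Lambda=1+4\max|\mathrm{II}|^2$. Choose $g\in C^\infty(\partial\Omega;[0,1])$, equal to $1$ on $Z$, with small $L^N$ norm. On each component of $\partial\Omega$, let $\bar g$ be the mean of $g$ and let $\zeta$ be the solution with mean $1$ of
$$
-\Delta_{\partial\Omega}\zeta=\Lambda(g-\bar g).
$$
If $\|g\|_{L^N}$ is small enough, then $\bar g\le1/2$ and $1/2\le\zeta\le2$. Hence $\Delta_{\partial\Omega}\zeta+|\mathrm{II}|^2\zeta\le-1/2$ on $Z$.

The hypersurface $\{x-\eps\zeta(x)\nu(x):x\in\partial\Omega\}$ has mean curvature
$$
H_{\partial\Omega}+\eps\big(\Delta_{\partial\Omega}\zeta+|\mathrm{II}|^2\zeta\big)+O(\eps^2).
$$
For small $\eps>0$, this is less than $\kappa$: near $Z$ because the first order term is negative, and elsewhere because $H_{\partial\Omega}$ stays away from $\kappa$. These hypersurfaces bound compact sets which exhaust $\Omega$. So $\Omega_\kappa=\Omega$ and \eqref{full} applies.
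\end{proof}

\section{The free boundary}\label{sec free}
The next proposition is purely geometric. We use standard facts on sets of finite perimeter, for which we refer to \cite{maggi}.

\begin{pro}\label{geometry}
Let $0<c<+\infty$. If $x\in\Omega\setminus\Omega_c$ and $r<\dist(x,\partial\Omega)$, then
\begin{equation}\label{density}
|B_r(x)\setminus\Omega_c|\ge2^{-N}|B_r| .
\end{equation}
Moreover, $\Gamma=\Omega\cap\partial\Omega_c$ is an embedded analytic hypersurface of mean curvature $c$ outside a relatively closed $\mathcal H^{N-1}$-null set, which is empty if $N\le7$.
\end{pro}
\begin{proof}
We may assume $\Omega_c\neq\emptyset$. Choose increasing compact sets $K_j$ with union $\Omega_c$, and numbers $c_j\to c$ such that $H(K_j)\le c_j<c$. Let $\mathcal C_j$ be the class of measurable sets $E\subset\Omega$ which contain a neighbourhood of $K_j$, up to a null set. Put
$$
J_j(E)=\Per(E)-c_j|E|,
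$$
where the perimeter is taken in $\R^N$.

\smallskip\noindent{\bf Step 1: $J_j$ has a minimizer $E_j$ in $\mathcal C_j$.}
Let $d=\dist(\cdot,K_j)$ and let $d_\delta$ be its mollification at scale $\delta$. Then $|\nabla d_\delta|\le1$, and $\Delta d_\delta\le c_j$ on $\{d>\delta\}$. Also $\nabla d_\delta\cdot\nabla d\to|\nabla d|$ in $L^1_{\rm loc}$. By the coarea formula, we can fix a small $s>0$ such that $A=\{d<s\}\subset\Omega$ has finite perimeter and
$$
\int_{\partial^*A}\nabla d_\delta\cdot\nu\longrightarrow\Per(A)
$$
along a sequence $\delta\to0$. If $E\in\mathcal C_j$ has finite perimeter, then for small $\delta$,
$$
c_j|A\setminus E|\ge\int_{A}\Delta d_\delta-\int_{A\cap E}\Delta d_\delta\ge\int_{\partial^*A}\nabla d_\delta\cdot\nu-\Per(A\cap E).
$$
In the limit, $J_j(A\cap E)\ge J_j(A)$. Since $J_j(A\cup E)+J_j(A\cap E)\le J_j(A)+J_j(E)$, we get $J_j(A\cup E)\le J_j(E)$. So it suffices to minimize over $A\subset E\subset\Omega$, which the direct method does.

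\smallskip\noindent{\bf Step 2: convergence to $\Omega_c$.}
Let $L_j\subset\overline\Omega$ be the support of the measure $\chi_{E_j}dx$. We claim that $H(L_j)\le c_j$. If not, take $x_0$, $B$ and $\rho$ as in \eqref{rho}, for $L_j$ and $c_j$. As $x_0$ is not interior to $L_j$, we have $x_0\notin K_j$, and we may assume $\overline B\cap K_j=\emptyset$. For small $\eps>0$, the cap $T=E_j\cap B\cap\{\rho>-\eps\}$ has positive measure and stays away from $\partial B$. For a.e. such $\eps$, the divergence theorem gives
\begin{align*}
c_j|T|<\int_T\Delta\rho&\le\Per(E_j;B\cap\{\rho>-\eps\})-\mathcal H^{N-1}(E_j\cap B\cap\{\rho=-\eps\})\\
&=\Per(E_j)-\Per(E_j\setminus T).
\end{align*}
This contradicts minimality and proves the claim.

By Lemma \ref{shift}, $L_j\cap\Omega\subset\Omega_c$. So $K_j\subset E_j\subset\Omega_c$ up to null sets, and $E_j\to\Omega_c$ in $L^1$. Both $\Omega$ and $\Omega_c$ belong to $\mathcal C_j$ and contain $E_j$, whence $\Per(E_j)\le\min(\Per(\Omega),\Per(\Omega_c))$. By lower semicontinuity,
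\begin{equation}\label{strict}
\Per(E_j)\to\Per(\Omega_c)<+\infty .
\end{equation}

\smallskip\noindent{\bf Step 3: the density estimate.}
Let $x\in\Omega\setminus\Omega_c$ and $v(r)=|B_r(x)\setminus E_j|$. Since $x\notin L_j$, $v(r)>0$ for $r>0$. Comparison with $E_j\cup B_r(x)$ gives $\Per(E_j;B_r(x))\le v'(r)$ for a.e. $r<\dist(x,\partial\Omega)$. By the isoperimetric inequality,
$$
N|B_1|^{1/N}v^{1-1/N}\le\Per(B_r(x)\setminus E_j)\le2v' .
$$
Integrating, $v(r)\ge2^{-N}|B_r|$. Letting $j\to+\infty$, we obtain \eqref{density}. Since $\Omega_c$ is open, it follows that $\Gamma$ is the support in $\Omega$ of the perimeter measure of $\Omega_c$.

\smallskip\noindent{\bf Step 4: regularity almost everywhere.}
The flow of any $X\in C_c^\infty(\Omega;\R^N)$ keeps $E_j$ in $\mathcal C_j$ for small times of either sign. So $E_j$ is a stable critical point of $J_j$ in $\Omega$. In particular,
$$
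\int_{\partial^*E_j}(\dv X-\nu\cdot DX\,\nu)=c_j\int_{E_j}\dv X .
$$
By \eqref{strict} and Reshetnyak's continuity theorem, the same identity holds for $\Omega_c$ and $c$. Thus $\partial^*\Omega_c$ defines a multiplicity one varifold with bounded mean curvature in $\Omega$.

By Allard's theorem, the support of such a varifold is a $C^{1,\alpha}$ hypersurface near each point of density one, hence near each point of $\Omega\cap\partial^*\Omega_c$. By the monotonicity formula, the rest of the support is $\mathcal H^{N-1}$-null (see \cite[\S\S17 and 24]{simon}). The regular part is locally a graph solving the constant mean curvature equation, so it is analytic.

\smallskip\noindent{\bf Step 5: the case $N\le7$.}
Near each point of its boundary in $\Omega$, $E_j$ minimizes $J_j$ without constraint. This boundary is therefore smooth \cite[Part III]{maggi}. We use the following compactness theorem \cite[Theorems 2.6 and 2.11]{zz}. For $3\le N\le7$, a sequence of embedded, two-sided, stable hypersurfaces without boundary in an open set, with bounded areas and constant mean curvatures $c_j\to c>0$, has a subsequence converging locally smoothly, possibly with several sheets. For $N=2$, the curves are circular arcs and the same conclusion is elementary.

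Near a given $x\in\Gamma$, $\partial E_j$ thus consists of ordered graphs $g_j^1<\dots<g_j^m$. They converge in $C^2$ to graphs $g^1\le\dots\le g^m$ which pass through $x$ with zero gradient. The layers between them lie alternately in $E_j$ and in its complement.

If the layer between $g^i_j$ and $g^{i+1}_j$ lay in $E_j$ along a subsequence, then $\Delta(g^{i+1}-g^i)=-2c<0$ at a minimum point of $g^{i+1}-g^i$, which is impossible. So $m\le2$. If $m=2$, the complement of $\Omega_c$ near $x$ is, up to a null set, the region between two tangent graphs. This contradicts \eqref{density}. Hence $m=1$ and $x$ is a regular point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
Part (ii) is contained in Proposition \ref{geometry}. For (i), Propositions \ref{lower} and \ref{upper} and Lemma \ref{shift} give
$$
\Omega_\kappa\subset\{u_\infty<+\infty\}\subset\bigcap_{c>\kappa}\Omega_c .
$$
Since $\kappa\notin\mathcal S$, it follows that $u_\infty=+\infty$ a.e. in $\Omega\setminus\Omega_\kappa$. We show that this holds at every point $x$ of that set.

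Fix $M>a$ and let $w=\min(u_\infty,M)$. By Kato's inequality, $\Delta\min(u_n,M)\le\max_{[a,M]}|f|$ in $\Omega$. Passing to the limit in the mean value inequality,
$$
w(x)\ge\frac1{|B_r|}\int_{B_r(x)}w-Cr^2 .
$$
The function $w$ is lower semicontinuous and equals $M$ a.e. outside $\Omega_\kappa$. By \eqref{density}, the right-hand side is at least $w(x)+2^{-N}(M-w(x))-o(1)$ as $r\to0$. So $w(x)=M$ for all $M$, that is, $u_\infty(x)=+\infty$.

Hence $u_\infty=+\infty$ on the compact set $\overline\Omega\setminus\Omega_\kappa$, and the divergence is uniform there by Dini's theorem. By lower semicontinuity, $u_\infty$ tends to $+\infty$ at $\partial\Omega_\kappa$.
\end{proof}

\section{Entire subsolutions and blow-up rate}\label{sec rate}
\begin{proof}[Proof of Theorem \ref{entire}]
Let $\kappa>0$ and let $u$ be an entire subsolution. Fix $c\in(0,\kappa)$ and $R=(N-1)/c$. Take $V$ from Lemma \ref{below}(i), with $\tau<1$ and $b>\sup_{B_{R+1}}u$. For $s\ge R$, $V(|x|-s)$ is a supersolution in $B_{s+\tau}$ which is infinite on the boundary. It lies above $u$ for $s=R$, hence for all $s\ge R$ by sweeping. So $u\le b$ in $\R^N$.

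Let now $\kappa=0$. We build an unbounded radial subsolution $U$. On a small interval $[0,r_0]$, let $U$ be the regular radial solution with $U(0)=0$. Suppose $U$ is defined up to $r_j=r_0+j$. Apply Lemma \ref{above} with $\gamma(s)=(N-1)/(r_j+s)$, $m=U(r_j)$, $M=m+1$ and $\eps=1$, choosing $V'(0)>U'(r_j^-)$. Set $U(r_j+s)=V(s)$ for $0\le s\le1$. All jumps of $U'$ are positive, so $U(|x|)$ is a subsolution in $\R^N$, and $U(r_j)\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
By Theorem \ref{existence}, $\kappa>0$. So $G=O(F)$, and $F-cG$ is comparable to $F$ near $+\infty$ for each $c<\kappa$. Define
$$
\Psi_c(v)=\int_v^{+\infty}\frac{dt}{\sqrt{2(F-cG)}} .
$$
Then $|\Psi_c/\Psi_h-1|\le C|c-h|$ for $v$ large and $c$ near $h$. By \eqref{speed}, any blow-up profile with $\gamma\equiv c$ satisfies
\begin{equation}\label{time}
\Psi_c(V(\tau-\delta))\sim\delta\qquad\text{as $\delta\to0^+$.}
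\end{equation}
For small $\eta>0$, let $\rho_\pm$ be the signed distance to the paraboloid tangent to $\partial\Omega$ at $x_0$ with second fundamental form $\mathrm{II}(x_0)\pm\eta\,{\rm Id}$. We orient it so that $\rho_\pm(x_0-\delta\nu)=-\delta$, and work in a small ball $B$ centred at $x_0$.

\smallskip\noindent{\bf Step 1: lower bound for $u$.}
Let $c<h$. For $\eta$ and $B$ small, $\Delta\rho_->c$ in $B$ and $\rho_-<0$ on $\overline\Omega\cap\overline B\setminus\{x_0\}$. Choose $\eps>0$ with $\rho_-<-\eps$ on $\overline\Omega\cap\partial B$. Take $V$ from Lemma \ref{below}(ii), with $m<\inf u$.

For $0\le s<\tau$, $V(\rho_-+s)$ is a bounded subsolution in $\Omega\cap B\cap\{\rho_->-s\}$. This set stays away from $\partial B$, so the subsolution is below $u$ at its boundary. It is empty for $s=0$. Sweeping and letting $s\to\tau$, we obtain $u(x_0-\delta\nu)\ge V(\tau-\delta)$ for small $\delta$. By \eqref{time},
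$$
\limsup_{\delta\to0^+}\Psi_c(u(x_0-\delta\nu))/\delta\le1 .
$$

\smallskip\noindent{\bf Step 2: upper bound for $u$.}
Let $h<c<\kappa$. For $\eta$ and $B$ small, $\Delta\rho_+<c$ in $B$ and $\{\rho_+\le0\}\cap\overline B\setminus\{x_0\}\subset\Omega$. Take $V$ from Lemma \ref{below}(i), with $b$ larger than the maximum of $u$ on $\{\rho_+\le0\}\cap\partial B$.

For $s>\tau$, $V(\rho_++s)$ is a supersolution in $B\cap\{\rho_++s<\tau\}$. This set is relatively compact in $\Omega$, and the supersolution exceeds $u$ at its boundary. It is empty for large $s$. Sweeping and letting $s\to\tau$, we obtain $u(x_0-\delta\nu)\le V(\tau-\delta)$ for small $\delta$. So
$$
\liminf_{\delta\to0^+}\Psi_c(u(x_0-\delta\nu))/\delta\ge1 .
$$
Letting $c\to h$ in both steps completes the proof.
\end{proof}

\section{Examples}\label{sec examples}
\noindent{\bf The nonlinearity \eqref{example}.}
Here $f$ changes sign infinitely often and
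$$
F(t)=\tfrac12e^{2t}\sin^2t+\mu(e^t-1),
$$
so \eqref{KO} and \eqref{a} hold. Since $\sqrt{2F}=e^t|\sin t|+O(e^{t/2})$,
$$
G(t)=e^tg(t)+O(e^{t/2}),\qquad g(t)=\int_0^{+\infty}e^{-s}|\sin(t-s)|\,ds .
$$
The function $g$ is continuous, positive and $\pi$-periodic, and $g(0)=\frac12\coth\frac\pi2$. If $F/G$ is bounded along a sequence $t_k\to+\infty$, then $\sin t_k\to0$ and $\liminf F(t_k)/G(t_k)\ge\mu/g(0)$. Equality holds for $t_k=k\pi$. Hence $\kappa=2\mu\tanh\frac\pi2$.

\medskip
\noindent{\bf Convex planar domains.}
If $\Omega\subset\R^2$ is convex, then $\Omega_c$ is the union of the closed discs of radius greater than $1/c$ contained in $\Omega$. One inclusion is clear. For the other, let $K\subset\Omega$ be compact with $H(K)=1/R<c$, and let $q(\theta)$ be its support function.

Suppose a smooth $g$ touches $q$ from above at a point where $g+g''<R$. Adding a quadratic term, we may assume $0<g+g''<R$ there. The arc with support function $g$ then touches $K$ from outside with curvature $1/(g+g'')>H(K)$, which is impossible. So $q+q''\ge R$ in the viscosity sense, hence in distributions. Thus $q-R$ is a support function, and the convex hull of $K$ is a union of closed discs of radius $R$.

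For $\Omega=(-L,L)^2$, this gives $\mathcal S=\{1/L\}$. If $0<\kappa<1/L$, the sequence $u_n$ blows up everywhere. If $1/L<\kappa<+\infty$, it blows up exactly in the four corners cut off by arcs of radius $1/\kappa$.

\medskip
\noindent{\bf The critical ball.}
\begin{pro}\label{critical}
There are smooth $f_1,f_2$ satisfying \eqref{a}, with $\kappa(f_1)=\kappa(f_2)=N-1$, such that in the unit ball \eqref{main} has a solution for $f_1$ and none for $f_2$.
\end{pro}
\begin{proof}
Choose a smooth $p>0$ on $[0,+\infty)$ with $\int_0^{+\infty}dt/p=1/2$ and $\liminf_{t\to+\infty}p=0$. Let $P(t)=\int_0^tp$, so that $P\to+\infty$. The solution of $U'=p(U)$, $U(1/2)=0$, blows up at $r=1$. Extend it smoothly to $[0,1)$, with $U'>0$ on $(0,1)$ and $U=r^2-1$ near $0$.

Define $f_1$ on $[-1,+\infty)$ by $f_1(U)=U''+\frac{N-1}rU'$, and $f_2$ on $[0,+\infty)$ by
$$
f_2=pp'+\Big(N-1-\frac1{1+P}\Big)p .
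$$
Extend both smoothly to $\R$ so that \eqref{a} holds. In both cases, $U$ is a blow-up profile near $r=1$, with friction tending to $N-1$. By \eqref{speed} and $\liminf p=0$, we get $\kappa(f_1)=\kappa(f_2)=N-1$. By construction, $U(|x|)$ solves \eqref{main} for $f_1$.

Suppose that $V''+(N-1)V'=f_2(V)$ had a blow-up profile, with $V'=q(V)$. For large $t$, the function $y=(q^2-p^2)/2$ would solve
$$
y'+\frac{2(N-1)}{p+q}\,y=-\frac p{1+P}.
$$
The coefficient of $y$ is integrable at $+\infty$, while $p/(1+P)$ is not. So $y\to-\infty$, which contradicts $y\ge-p^2/2$ and $\liminf p=0$.

The absence of blow-up profiles is all that the proof of Lemma \ref{above} uses. Its conclusion therefore holds for $f_2$ with $\gamma\equiv N-1$. If $u$ solved \eqref{main} for $f_2$, we could take $m<\inf u$, $\eps=1/4$ and any $M$. The function $V(|x|-s)$ is a bounded subsolution in $\{s<|x|<1\}$. Sweeping from $s=1$ to $s=1/4$ would give $u\ge M$ on $\{|x|=1/2\}$ for every $M$, which is absurd.
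\end{proof}

\end{document}
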